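\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{again}[1]
  {\renewcommand{\againname}{#1}\begin{againthm}[restated]}{\end{againthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\margin}{m}
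\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\MAJ}{MAJ}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The XOR Lemma Determines Tsirelson's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled parties can win the CHSH game with bias $1/\sqrt2$ and no more. A
long-standing question is whether communication complexity accounts for this
number. Brassard et al.\ (2006) showed that any bias above $\sqrt{2/3}$
collapses communication complexity, and their threshold has not been improved.

We prove that the XOR lemma accounts for the number exactly. Consider any set of
no-signaling boxes closed under local wirings. If the optimal bias for the XOR of
$n$ CHSH games is always the $n$th power of the optimal bias for one game, then
the latter is $1/\sqrt2$ or $1.$ More strongly, once Tsirelson's bound is
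exceeded, the XOR lemma fails by an exponential factor for \emph{every} function
that cannot be computed with bias approaching $1.$ In particular, boxes of any
bias $\delta\in(1/\sqrt2,1)$ compute the $n$-bit inner product with bias
exponentially larger than $\delta^n.$ We complement these results with a
communication lower bound for protocols that use noisy boxes in few rounds. It
shows that our protocol has the fewest rounds possible, and that boundedly many
rounds never cause a collapse. Whether unrestricted use of boxes with bias in
$(1/\sqrt2,\sqrt{2/3}\,]$ causes a collapse remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Nonlocality is the ability of separated parties to coordinate beyond what shared
randomness allows. In the basic setting, Alice holds $x\in\X,$ Bob holds
$y\in\Y,$ and they must produce signs $A$ and $B,$ without communicating, whose
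product is likely to equal a given function $F(x,y)\in\{-1,1\}.$ How well they do
depends on the physics available to them. Following Popescu and
Rohrlich~\cite{PR94} and Allcock et al.~\cite{ABL09}, one describes this physics
by a \emph{theory} $\T,$ which is a set of no-signaling boxes closed under local
wirings. The \emph{bias} of $F$ in $\T$ is
\[
  \bias(F)=\sup\,\min_{x,y}\,F(x,y)\Exp[AB\mid x,y],
\]
with the supremum taken over all protocols built from the boxes of $\T.$
Section~\ref{sec:prelim} has the precise definitions. The central example is
$\AND(x,y)=(-1)^{xy}$ on a pair of bits, better known as the CHSH
game~\cite{CHSH69}. Its bias is $1/2$ in the classical theory and $1$ in the
theory of all no-signaling boxes~\cite{PR94}. In the quantum theory it is
$1/\sqrt2,$ which is \emph{Tsirelson's bound}~\cite{Tsi80}. Popescu and Rohrlich
asked for an explanation of this value that does not presuppose quantum mechanics.

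Communication complexity was the first source of such explanations. Van
Dam~\cite{vD13} observed that if $\bias(\AND)=1,$ then one bit of communication
suffices for every function. By contrast, the $n$-bit inner product function
$\IP_n$ requires $\Omega(n)$ bits even with entanglement~\cite{CDNT98}. Say that
communication complexity \emph{collapses} in $\T$ if every function can be
computed with error $1/3$ using the boxes of $\T$ and $O(1)$ bits. Brassard,
Buhrman, Linden, M\'ethot, Tapp, and Unger~\cite{BBL06} proved that every theory
without a collapse satisfies
\begin{equation}\label{eq:bblmtu}
  \bias(\AND)\leq\sqrt{2/3}=0.816\ldots.
\end{equation}
This stops short of Tsirelson's bound, $0.707\ldots.$ The gap is highlighted in
the survey~\cite{BCMW10} and is still recorded as open in~\cite{OZB26}. Moreover,
the absence of a collapse can only bound the bias from above, because the
classical theory has no collapse either.

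There is a second basic feature of quantum protocols, one that classical
protocols lack. Write $F^{\oplus n}$ for the XOR of $n$ instances of $F.$ Solving
the instances separately and multiplying the outputs shows that
$\bias(F^{\oplus n})\geq\bias(F)^n$ in every theory. We say that a theory
\emph{obeys the XOR lemma for $F$} if nothing better is possible:
\begin{equation}\label{eq:xor-lemma}
  \bias(F^{\oplus n})=\bias(F)^n,\qquad n=1,2,3,\ldots.
\end{equation}
Cleve, Slofstra, Unger, and Upadhyay~\cite{CSUU08} proved that the quantum theory
obeys the XOR lemma for every function. Their proof uses the semidefinite
description of quantum correlations, but the statement~\eqref{eq:xor-lemma} is
purely operational. It asserts that there is no economy of scale in solving
unrelated problems together.

In this paper, we show that the XOR lemma and the absence of a collapse together
force $\bias(\AND)=1/\sqrt2.$ Thus, two properties of communication protocols
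determine Tsirelson's bound, from above as well as from below. We do not
decide whether the absence of a collapse \emph{alone} implies the upper bound,
which is the question as Brassard et al.\ left it. We do answer that question,
negatively, for protocols that use their boxes in a bounded number of rounds.

\subsection{Our results}\label{subsec:results}

We begin with the CHSH game, continue with arbitrary functions, and end with
protocols of bounded adaptivity. Apart from closure under wirings and symmetry
between the parties, we assume nothing about the theory. In particular, it need
not contain the quantum boxes.

\subsubsection*{The CHSH game}
The XOR of $n$ instances of $\AND$ is $\IP_n.$ The XOR lemma for $\AND$ therefore
says that the inner product is best computed one coordinate at a time. Our first
result is that this can happen at only two values of the bias.

\begin{theorem}[Tsirelson's bound from the XOR lemma]\label{main:chsh}
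Let $\T$ be a theory that obeys the XOR lemma for $\AND.$ Then either
$\bias(\AND)=1/\sqrt2,$ or $\bias(F)=1$ for every communication problem $F.$ In
the latter case, communication complexity collapses in $\T.$
\end{theorem}

Both alternatives occur, the first in the quantum theory and the second in the
theory of all no-signaling boxes. The theorem is unaffected if one allows a factor
of $2^{o(n)}$ on the right-hand side of~\eqref{eq:xor-lemma}. Indeed,
$\bias(F^{\oplus kn})\geq\bias(F^{\oplus n})^k,$ so that any violation
of~\eqref{eq:xor-lemma} grows exponentially.

\subsubsection*{Arbitrary functions}
The substance of Theorem~\ref{main:chsh} is a protocol that beats the product
strategy as soon as Tsirelson's bound is exceeded. This protocol works for every
function, total or partial. Let the \emph{$\delta$-box} be the box that has
uniformly random outputs and computes $\AND$ with bias exactly $\delta$ on every
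input. It is also known as the isotropic, or noisy, PR box.

\begin{theorem}[Amplification]\label{main:amplification}
Let $\T$ be a theory that contains the $\delta$-box, where $1/\sqrt2<\delta<1.$
Put $\tau=\log(2\delta^2)$ and
\begin{equation}\label{eq:kappa}
  \kappa=\frac3{16}\bigl(3^\tau+3^{-\tau}-2\bigr)>0.
\end{equation}
Then for every communication problem $F$ and every $n\geq1,$ with $t=\bias(F),$
\begin{equation}\label{eq:amplification}
  \bias(F^{\oplus n})\geq\frac\delta{6(n+1)}\bigl(t+\kappa t(1-t^2)\bigr)^n.
\end{equation}
\end{theorem}

The constant $\kappa$ does not depend on $F$ or on its input length. Consequently,
the XOR lemma for any one function of bias less than $1$ implies Tsirelson's
bound. It also implies the quadratic form of information
causality~\cite{PPK09,AS11}. To state this, define a \emph{random access code
with biases} $\eps_1,\ldots,\eps_N$ to be a protocol in which Alice holds
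$z\in\{-1,1\}^N,$ Bob holds an index $i,$ and $\Exp[AB]=\eps_iz_i.$

\begin{theorem}[One function suffices]\label{main:one-function}
Let $\T$ be a theory that obeys the XOR lemma for at least one communication
problem $F$ with $\bias(F)<1.$ Then $\bias(\AND)\leq1/\sqrt2.$ More generally,
the biases of every random access code in $\T$ satisfy
\begin{equation}\label{eq:quadratic}
  \eps_1^2+\cdots+\eps_N^2\leq1.
\end{equation}
\end{theorem}

\subsubsection*{Bounded adaptivity}
Suppose now that the parties have only shared randomness and $\delta$-boxes. In
one \emph{round}, they may use any number of fresh boxes, subject to the
restriction that one of the two parties fixes all of his or her inputs to these
boxes in advance. The other party may be fully adaptive. Let $\margin(F)$ denote
the margin of $F,$ which equals its bias in the quantum theory. We show that a few
rounds of noisy boxes improve on the quantum bias at most polynomially.

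\begin{theorem}[Lower bound for $r$ rounds]\label{main:rounds}
Let $1/\sqrt2<\delta<1,$ and put $\theta=2\log(1/\delta)\in(0,1).$ For every
communication problem $F,$ every protocol with $r$ rounds of $\delta$-boxes and no
communication computes $F$ with bias at most
\begin{equation}\label{eq:rounds-bias}
  (r+1)\margin(F)^{\theta^r}.
\end{equation}
Moreover, every protocol that computes $F$ with error $1/3$ using $r$ rounds of
$\delta$-boxes and $c$ bits of communication satisfies
\begin{equation}\label{eq:rounds-cc}
  c\geq\theta^r\log\frac1{\margin(F)}-\log(3r+3).
\end{equation}
\end{theorem}

Van Dam's protocol for $\delta=1$ has a single round. For any fixed number of
rounds $r\geq1,$ the threshold for a collapse is therefore exactly $\delta=1.$
Specializing our results to the inner product gives the following picture.

\begin{corollary}[Inner product]\label{main:ip}
Fix $1/\sqrt2<\delta<1,$ and let $\kappa$ be as in~\eqref{eq:kappa}.
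\begin{enumerate}
\item One round of $\delta$-boxes computes $\IP_n$ with bias $\delta^n,$ and
cannot achieve bias greater than $2\delta^n.$
\item Two rounds of $\delta$-boxes compute $\IP_n$ with bias
$\frac\delta{6(n+1)}(\delta+\kappa\delta(1-\delta^2))^n.$
\item Computing $\IP_n$ with error $1/3$ and $O(1)$ bits of communication requires
$\Omega(\log n)$ rounds of $\delta$-boxes. For $\delta>\sqrt{2/3},$ it can be done
in $O(\log n)$ rounds.
\end{enumerate}
\end{corollary}

For example, boxes that win the CHSH game with probability $90\%$ have
$\delta=0.8,$ a value not excluded by~\eqref{eq:bblmtu}. They compute $\IP_n$ with
bias $\Omega(0.808^n).$

\subsection{Previous work}\label{subsec:previous}

The proof of~\eqref{eq:bblmtu} amplifies bias by majority vote. Given a protocol
for $F$ with bias $t,$ the parties run it three times, obtaining signs
$a_1,a_2,a_3$ and $b_1,b_2,b_3.$ They then compute $\MAJ(a_1b_1,a_2b_2,a_3b_3)$
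with two $\delta$-boxes. The bias changes according to
\begin{equation}\label{eq:majority-map}
  t\mapsto\delta^2\cdot\frac{3t-t^3}2,
\end{equation}
and small biases grow precisely when $\delta^2>2/3.$ There is evidence that this
argument has reached its limit. Mori~\cite{Mor16} showed that, within two natural
classes of protocols, no other Boolean function can take the place of the
three-bit majority to advantage. Shutty, Wootters, and Hayden~\cite{SWH20} proved
a matching noise bound for formulas of noisy AND and XOR gates. Collapses have been
established for various nonisotropic boxes~\cite{BS09,BBP24}, but these results do
not lower the threshold for $\delta$-boxes.

Other work suggests that $\delta$-boxes are best used in the obvious way. Beigi
and Gohari~\cite{BG15} proved that for $1/\sqrt2\leq\delta<\delta'<1,$ no wiring of
$\delta$-boxes with shared randomness produces a $\delta'$-box. Thus, a single
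instance of $\AND$ cannot be computed with bias greater than $\delta.$ Building on
Kaplan, Kerenidis, Laplante, and Roland~\cite{KKLR11}, Mori~\cite{Mor16}
determined the best bias among the nonadaptive protocols that become error-free
when the boxes are perfect. For $\IP_n,$ it is $\delta^n.$
Corollary~\ref{main:ip} removes the assumption about perfect boxes, up to a factor
of $2,$ and shows that the conclusion is false with one more round.

Several principles are known to imply Tsirelson's bound, including information
causality~\cite{PPK09}, macroscopic locality~\cite{NW10}, and the absence of an
advantage in nonlocal computation~\cite{LPSW07}. All three hold classically, and so
they yield only the inequality $\bias(\AND)\leq1/\sqrt2.$ In the other direction,
it is well known that the classical theory violates the XOR lemma for the CHSH
game; see~\cite{CSUU08}. The half of Theorem~\ref{main:chsh} that excludes biases
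below $1/\sqrt2$ is a routine extension of this fact. To our knowledge, the XOR
lemma was not previously known to exclude any bias above $1/\sqrt2.$

\subsection{Our approach}\label{subsec:approach}

\subsubsection*{Amplification}
The factor $\delta^2$ in~\eqref{eq:majority-map} is a fixed charge for each vote.
Near Tsirelson's bound, it exceeds what the vote earns. We replace the vote by an
operation whose charge can be shared among many instances.

To this end, let Alice and Bob output real numbers $\Phi$ and $\Psi$ in place of
signs, and evaluate a protocol by the ratio
\begin{equation}\label{eq:ratio}
  \frac{\Exp[\Phi\Psi]}{\|\Phi\|_p\|\Psi\|_q},
  \qquad\text{where }\delta=2^{-1/p}\text{ and }\frac1p+\frac1q=1.
\end{equation}
Tsirelson's bound is the case $p=q=2.$ Our first step is to convert this ratio into
bias. We start with outputs in $\{-1,0,1\},$ where $0$ means that a party abstains.
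Suppose that Alice answers with probability $\alpha,$ and Bob with probability
$\beta\leq\alpha.$ If the protocol is repeated until Bob answers, then Alice has
about $\alpha/\beta$ answers and does not know which of them he needs. The nested
random access code of Paw{\l}owski et al.~\cite{PPK09} lets him select it at the
price of a factor $(\beta/\alpha)^{1/p}$ in bias. This gives~\eqref{eq:ratio} up
to a constant factor (Lemma~\ref{lem:abstain}).

Our second step is to increase the ratio by local operations. The parties run a
protocol of bias $t$ three times. Each takes the majority of his or her own three
signs and gives it extra weight if they are unanimous. For suitable weights, which
differ between the parties, the ratio becomes $t+\kappa t(1-t^2)$
(Lemma~\ref{lem:majority}). There is a gain whenever $p\ne2.$ The reason is that
the projection onto linear functions on the cube contracts $L_2$ but no other
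$L_p,$ a phenomenon familiar from the theory of $K$-convexity~\cite{MP76}.

For one instance, the gain of the second step is smaller than the loss of the
first. For $n$ instances, the parties multiply their real outputs, so that the
gains multiply as well. The products have only $n+1$ possible absolute values, and
the conversion to signs loses only a factor of $O(n)$
(Theorem~\ref{thm:correlator}). This is the usual tensor power argument, which
appears in a similar role in the characterization of $\ell_p$ norms by Aubrun and
Nechita~\cite{AN11}. The resulting protocol delivers the XOR of the $n$ answers but
not the individual answers. It therefore cannot be iterated
like~\eqref{eq:majority-map}, and this is why we obtain a violation of the XOR
lemma and not a collapse.

\subsubsection*{Bounded adaptivity}
Quantum protocols have factorization norm at most $1,$ which is the basis of the
lower bounds of Linial and Shraibman~\cite{LS09}. A single round of $\delta$-boxes
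can make this norm arbitrarily large. We expand the effect of a round in powers of
$\delta$ and cut the expansion at degree $k.$ Comparison with the quantum strategy
for the CHSH game shows that the low-degree part increases the norm by a factor of
at most $(\sqrt2\delta)^k.$ Because one party is nonadaptive, the high-degree part
is damped by a factor of $\delta^k$ in every entry (Lemma~\ref{lem:one-round}).
Applying this decomposition once per round proves Theorem~\ref{main:rounds}.

\section{Preliminaries}\label{sec:prelim}

Here we define the model and collect the standard facts that we need, with proofs
where they are short.

\subsection{General notation}

Logarithms are to base $2,$ and $[n]=\{1,\ldots,n\}.$ We write $\1[E]$ for the
indicator of $E,$ and $\|M\|_\infty$ for the largest absolute value of an entry of
a matrix $M.$ For $a\in\{-1,1\}^m$ and $S\subseteq[m],$ we put
$a_S=\prod_{i\in S}a_i.$

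A \emph{communication problem} is a map $F\colon\X\times\Y\to\{-1,1,*\}$ on finite
sets whose domain $\dom F=F^{-1}(\{-1,1\})$ is nonempty. The problem $F^{\oplus n}$
takes the value $\prod_iF(x_i,y_i)$ if every pair $(x_i,y_i)$ lies in $\dom F,$ and
the value $*$ otherwise. In particular, $\IP_n=\AND^{\oplus n}.$

\subsection{Boxes, theories, and bias}

A \emph{box} is a conditional probability distribution $P(a,b\mid x,y)$ on finite
sets such that the marginal of $a$ does not depend on $y,$ and the marginal of $b$
does not depend on $x.$ The \emph{$\delta$-box} has inputs $x,y\in\{0,1\},$ outputs
$a,b\in\{-1,1\},$ and
\[
  P(a,b\mid x,y)=\frac{1+\delta\,ab\,(-1)^{xy}}4.
\]
In a \emph{protocol} over a set of boxes, the parties use finitely many independent
boxes from this set, one after another. Each party's input to the next box, and his
or her final output, is a function of that party's own input, that party's earlier
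outputs, and shared randomness. There is no communication unless we say so. A
protocol is itself a box.

\begin{definition}
A \emph{theory} is a set $\T$ of boxes that contains every protocol over $\T,$
including those that use no boxes, and is closed under exchanging Alice and Bob.
\end{definition}

One often also requires closure under wirings in which the parties use the boxes in
different orders. We do not need this, and our results hold for such theories a
fortiori.

The \emph{correlator} of a protocol with outputs $A,B\in\{-1,1\}$ is the matrix
$C(x,y)=\Exp[AB\mid x,y].$ The protocol \emph{computes $F$ with bias}
$\min_{(x,y)\in\dom F}F(x,y)C(x,y),$ and $\bias(F)$ is the supremum of this
quantity over the protocols of the theory at hand. The correlators of a theory form
a convex set that contains the zero matrix. Hence they are closed under linear
combinations with nonnegative coefficients of sum at most $1.$

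A protocol with real outputs is \emph{balanced} if $(A,B)$ and $(-A,-B)$ have the
same distribution on every input. Multiplying both outputs by a shared random sign
makes a protocol balanced and does not change $AB,$ $|A|,$ or $|B|.$

\begin{fact}[Masanes, Ac\'in, and Gisin~\cite{MAG06}]\label{fact:isotropic}
If $0\leq\delta<\bias(\AND),$ then the theory contains the $\delta$-box.
\end{fact}

\begin{proof}
Take a protocol for $\AND$ with bias at least $\delta,$ and run it on
$(x\oplus x',y\oplus y')$ for shared random bits $x',y'.$ Alice multiplies her
output by $(-1)^{xy'+x'y'},$ and Bob multiplies his by $(-1)^{x'y}.$ The new
correlator is $\delta'(-1)^{xy}$ for a constant $\delta'\geq\delta.$ Scale it down
and balance the protocol.
\end{proof}

The same argument shows that the worst-case bias of $\AND$ equals its optimal
average bias on uniformly random inputs, which is how the CHSH game is usually
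scored.

\begin{fact}[van Dam~\cite{vD13}]\label{fact:van-dam}
Every communication problem $F$ satisfies $\bias(F)\geq\bias(\AND)^{|\Y|}.$
\end{fact}

\begin{proof}
On the domain of $F,$ we have
$F(x,y)=\prod_{w\in\Y}\AND(\1[F(x,w)=-1],\1[y=w]).$ Compute the factors
independently and multiply the outputs.
\end{proof}

\subsection{Margin and the factorization norm}

The \emph{factorization norm} $\gamma_2(M)$ of a real matrix is the minimum of
$\max_x\|u_x\|\cdot\max_y\|v_y\|$ over all Euclidean vectors with
$M(x,y)=\langle u_x,v_y\rangle.$ It is a norm. The \emph{margin} of $F$ is
\begin{equation}\label{eq:margin}
  \margin(F)=\max_{\gamma_2(M)\leq1}\ \min_{(x,y)\in\dom F}F(x,y)M(x,y).
\end{equation}
The vectors for an optimal $M$ may be taken to have unit length, by padding them in
orthogonal directions. We always have $|\Y|^{-1/2}\leq\margin(F)\leq1.$
Tsirelson~\cite{Tsi80,Tsi87} showed that the quantum correlators are exactly the
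matrices with $\gamma_2(M)\leq1,$ and that $\margin(\AND)=1/\sqrt2.$ The XOR lemma
for the quantum theory thus takes the following form.

\begin{fact}\label{fact:margin}
Every communication problem $F$ satisfies $\margin(F^{\oplus n})=\margin(F)^n$ for
all $n\geq1.$
\end{fact}

This follows by the minimax theorem from the product theorem of Cleve et
al.~\cite{CSUU08}, which is phrased in terms of input distributions. See Lee,
Shraibman, and \v Spalek~\cite{LSS08} for total functions and
Sherstov~\cite[Prop.~2.9]{She26} for partial functions.

\begin{fact}[Hyperplane rounding~\cite{Gro53,GW95}]\label{fact:rounding}
In every theory, $\bias(F)\geq\frac2\pi\margin(F)>0.$
\end{fact}

\begin{proof}
Let $u_x,v_y$ be unit vectors that attain the margin, and let $w$ be a shared
standard Gaussian vector. The signs $\sgn\langle u_x,w\rangle$ and
$\sgn\langle v_y,w\rangle$ have correlation
$\frac2\pi\arcsin\langle u_x,v_y\rangle,$ and $\arcsin t\geq t$ on $[0,1].$
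\end{proof}

\subsection{Random access codes}

Recall that a random access code with biases $\eps_1,\ldots,\eps_N$ is a protocol
with correlator $C(z,i)=\eps_iz_i,$ where $z\in\{-1,1\}^N$ and $i\in[N].$ If all
the biases equal $\eps,$ we call it an \emph{$(N,\eps)$-code}. The next two
constructions are due to Paw{\l}owski et al.~\cite{PPK09}.

\begin{fact}\label{fact:codes}
A theory that contains the $\delta$-box has a $(2,\delta)$-code. A theory that has
codes with biases $(\eps_i)_i$ and $(\eps'_j)_j$ has a code with biases
$(\eps_i\eps'_j)_{i,j}.$ In both constructions, all of Bob's inputs to the
constituent boxes are determined by his index.
\end{fact}

\begin{proof}
For the first claim, Alice enters $\1[z_1\ne z_2]$ into the box, and Bob enters
$i-1.$ Alice multiplies her output by $z_1.$

For the second, let Alice hold $(z_{ij})$ and let Bob hold $(i^*,j^*).$ For each
$i,$ they run the second code on the row $(z_{ij})_j$ and the index $j^*,$
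obtaining $A_i$ and $B_i.$ They then run the first code on $(A_i)_i$ and $i^*,$
obtaining $A$ and $B.$ Their outputs are $A$ and $BB_{i^*},$ and
$\Exp[ABB_{i^*}]=\eps_{i^*}\Exp[A_{i^*}B_{i^*}]=\eps_{i^*}\eps'_{j^*}z_{i^*j^*}.$
\end{proof}

Thus, an $(N,\eps)$-code yields an $(N^k,\eps^k)$-code for every $k\geq0,$ the case
$k=0$ being trivial.

\begin{proposition}\label{prop:uniform-code}
If a theory has a random access code with $\sum_i\eps_i^2>1,$ then it has an
$(N,\eps)$-code for some $N\geq2$ and $N^{-1/2}<\eps<1.$
\end{proposition}

\begin{proof}
Let the given code have $d$ indices. Bob can negate his output, so we may assume
that all $\eps_i\geq0.$ By Fact~\ref{fact:codes}, for each $k$ there is a code with
biases $\eps_{i_1}\cdots\eps_{i_k},$ and their squares sum to $(\sum_i\eps_i^2)^k.$
Classify the tuples $(i_1,\ldots,i_k)$ by how often each index occurs. There are at
most $(k+1)^d$ classes, and the bias is constant on each. For large $k,$ some class
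has size $N$ and bias $\eps$ with $N\eps^2>1.$ Restrict the code to this class by
setting Alice's other signs to $1,$ and decrease $\eps$ slightly if it equals $1.$
\end{proof}

\section{Amplification}\label{sec:amplification}

In this section we prove Theorems~\ref{main:chsh}--\ref{main:one-function}. They
all follow from Theorem~\ref{thm:correlator}, which transforms an arbitrary
correlator. Sections~\ref{subsec:abstain} and~\ref{subsec:majority} supply its two
ingredients, and Section~\ref{subsec:combine} combines them.

Until the end of Section~\ref{subsec:combine}, we fix a theory $\T$ with an
$(N,\eps)$-code, where $N\geq2$ and $N^{-1/2}<\eps<1.$ Define $p,q,\tau$ by
\begin{equation}\label{eq:parameters}
  \eps=N^{-1/p},\qquad\frac1p+\frac1q=1,\qquad\tau=1-\frac2p.
\end{equation}
Then $1<q<2<p<\infty$ and $0<\tau<1.$ Let $\kappa$ be given by~\eqref{eq:kappa} for
this $\tau,$ so that $0<\kappa<1/4,$ and put
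\[
  g(t)=t+\kappa t(1-t^2).
\]
The function $g$ is odd. It is increasing on $[-1,1]$ because $g'\geq1-2\kappa$
there, and it satisfies $g(t)>t$ for $0<t<1.$

\subsection{Protocols that abstain}\label{subsec:abstain}

Our first lemma converts outputs in $\{-1,0,1\}$ into signs. As in correlated
sampling~\cite{Bro97,Hol09}, the parties repeat the given protocol many times and
try to settle on the same run. We need the resulting factor to be the same on all
inputs. To arrange this, we let Alice look for a first answer and Bob for a last
answer, so that the two searches constrain disjoint sets of runs. A similar division
between first and last coordinates is used in~\cite[Sec.~5.4]{She26} to reduce
error in a direct sum theorem.

\begin{lemma}\label{lem:abstain}
Let $\pi$ be a protocol of $\T$ with outputs $A,B\in\{-1,0,1\}.$ Suppose that
$\Prob[A\ne0]=\alpha$ and $\Prob[B\ne0]=\beta$ on every input, where
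$0<\alpha,\beta<1.$ Then
\begin{equation}\label{eq:abstain}
  (x,y)\mapsto\frac\eps6\cdot\frac{\Exp[AB\mid x,y]}{\alpha^{1/p}\beta^{1/q}}
\end{equation}
is a correlator of $\T.$
\end{lemma}

\begin{proof}
We may assume that $\pi$ is balanced. Consider first the case $\beta\leq\alpha.$
Let $K=N^k$ be the least power of $N$ with $K\geq\alpha/\beta,$ and put
$L=\lceil1/(2\alpha)\rceil.$ The parties run $\pi$ independently $KL$ times on their
input, with outcomes $(A_j,B_j)$ for $j\in[KL].$ They divide the runs into $K$
groups of $L$ consecutive runs.

For $i\in[K],$ let $z_i$ be Alice's first nonzero outcome in group $i,$ or $1$ if
there is none. Let $J$ be the last of the $KL$ runs in which Bob's outcome is
nonzero, and let $G$ be its group. The parties apply the $(K,\eps^k)$-code to $z$
and $G,$ obtaining signs $A'$ and $B'.$ Alice outputs $A',$ and Bob outputs $B'B_J.$
If $J$ does not exist, Bob uses an arbitrary index and outputs an independent random
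sign.

Fix an input. Conditioning on the $KL$ runs shows that the product of the outputs
has expectation
\begin{equation}\label{eq:sum-over-runs}
  \eps^k\sum_{j=1}^{KL}\Exp\bigl[z_GB_j\,\1[J=j]\bigr].
\end{equation}
Fix $j,$ and let $E_j$ be the event that $A_j$ is Alice's first nonzero outcome in
its group. Negating $(A_j,B_j)$ preserves the distribution of the runs, the event
$E_j,$ and the event $J=j.$ Outside $E_j,$ it also preserves $z.$ Hence the
complement of $E_j$ contributes nothing to the $j$th term
of~\eqref{eq:sum-over-runs}.

Let $\ell_j\leq L-1$ be the number of runs that precede $j$ in its group. The events
$E_j$ and $J=j$ both hold exactly when $A_jB_j\ne0,$ Alice abstains in these
$\ell_j$ earlier runs, and Bob abstains in all $KL-j$ later runs. These three
conditions involve disjoint sets of runs, and under them $z_G=A_j.$
Therefore,~\eqref{eq:sum-over-runs} equals $\eps^kW\Exp[AB],$ where
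\[
  W=\sum_{j=1}^{KL}(1-\alpha)^{\ell_j}(1-\beta)^{KL-j}
\]
does not depend on the input.

By the choice of $L$ and $K,$ we have
$(1-\alpha)^{\ell_j}\geq1-(L-1)\alpha\geq1/2$ and $KL\beta\geq1/2.$ It follows that
\[
  W\geq\frac{1-(1-\beta)^{KL}}{2\beta}\geq\frac{1-e^{-1/2}}{2\beta}
  \geq\frac1{6\beta}.
\]
Also $K\leq N\alpha/\beta,$ whence $\eps^k=K^{-1/p}\geq\eps(\beta/\alpha)^{1/p}.$
Thus $\eps^kW\geq(\eps/6)\alpha^{-1/p}\beta^{-1/q},$ and scaling down
gives~\eqref{eq:abstain}.

If $\beta>\alpha,$ we exchange the parties and obtain the factor
$(\eps/6)\beta^{-1/p}\alpha^{-1/q}.$ Its ratio to the required factor is
$(\beta/\alpha)^{1/q-1/p}>1,$ so we can again scale down.
\end{proof}

\subsection{Weighted majority}\label{subsec:majority}

Call a triple $a\in\{-1,1\}^3$ \emph{unanimous} if $a_1=a_2=a_3.$ For $\rho>0,$
define
\[
  \MAJ_\rho(a)=
  \begin{cases}
    \rho\MAJ(a)&\text{if $a$ is unanimous,}\\
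    \MAJ(a)&\text{otherwise.}
  \end{cases}
\]
Alice and Bob will use the respective weights
\[
  \rho=3^{2/p}=3^{1-\tau},\qquad\sigma=3^{2/q}=3^{1+\tau}.
\]
A uniformly random triple is unanimous with probability $1/4,$ and
$\rho^p=\sigma^q=9.$ Hence $\|\MAJ_\rho\|_p\|\MAJ_\sigma\|_q=3^{1/p}3^{1/q}=3.$ The
next lemma thus says that the ratio~\eqref{eq:ratio} for these outputs is $g(t).$

\begin{lemma}\label{lem:majority}
Let $(a_1,b_1),(a_2,b_2),(a_3,b_3)$ be independent pairs of signs with
$\Exp a_j=\Exp b_j=0$ and $\Exp[a_jb_j]=t.$ Then
\[
  \Exp\bigl[\MAJ_\rho(a)\MAJ_\sigma(b)\bigr]=3g(t).
\]
\end{lemma}

\begin{proof}
We have
\[
  \MAJ_\rho(a)=\frac{\rho+1}4\,(a_1+a_2+a_3)+\frac{\rho-3}4\,a_1a_2a_3,
\]
since both sides are odd and symmetric and agree at $(1,1,1)$ and $(1,1,-1).$
Moreover, $\Exp[a_Sb_{S'}]$ equals $t^{|S|}$ if $S=S',$ and $0$ otherwise. The
expectation in the lemma is therefore
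\[
  \frac{3(\rho+1)(\sigma+1)}{16}\,t+\frac{(\rho-3)(\sigma-3)}{16}\,t^3.
\]
Substituting $\rho\sigma=9$ and $\rho+\sigma=6+16\kappa$ turns this into
$3(1+\kappa)t-3\kappa t^3=3g(t).$
\end{proof}

\subsection{Completing the amplification}\label{subsec:combine}

We now apply the weighted majority to $n$ instances at once and convert the product
of the outputs into a sign.

\begin{theorem}[Amplification of correlators]\label{thm:correlator}
For every correlator $C$ of $\T$ and every $n\geq1,$ the matrix
\begin{equation}\label{eq:correlator}
  \bigl((x_1,\ldots,x_n),(y_1,\ldots,y_n)\bigr)\mapsto
  \frac\eps{6(n+1)}\prod_{i=1}^ng\bigl(C(x_i,y_i)\bigr)
\end{equation}
is a correlator of $\T.$
\end{theorem}

\begin{proof}
Take a balanced protocol with correlator $C.$ For each $i\in[n],$ run it three times
on $(x_i,y_i),$ with outputs $a^{(i)},b^{(i)}\in\{-1,1\}^3.$ All $3n$ runs are
independent. Let $U$ and $V$ be the numbers of unanimous triples held by Alice and by
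Bob, respectively. For $u,v\in\{0,1,\ldots,n\},$ put
\[
  A_u=\1[U=u]\prod_{i=1}^n\MAJ(a^{(i)}),\qquad
  B_v=\1[V=v]\prod_{i=1}^n\MAJ(b^{(i)}).
\]
Then $\prod_i\MAJ_\rho(a^{(i)})=\sum_u\rho^uA_u$ and
$\prod_i\MAJ_\sigma(b^{(i)})=\sum_v\sigma^vB_v.$ By independence and
Lemma~\ref{lem:majority},
\begin{equation}\label{eq:levels}
  \prod_{i=1}^ng\bigl(C(x_i,y_i)\bigr)
  =3^{-n}\sum_{u,v}\rho^u\sigma^v\Exp[A_uB_v].
\end{equation}

On every input, each party's $3n$ signs are uniformly distributed. Hence
\[
  \Prob[A_u\ne0]=\Prob[B_u\ne0]=\alpha_u,\qquad\text{where }
  \alpha_u=\binom nu\frac{3^{n-u}}{4^n}.
\]
By Lemma~\ref{lem:abstain}, each of the matrices
\[
  D_{uv}=\frac\eps6\cdot\frac{\Exp[A_uB_v]}{\alpha_u^{1/p}\alpha_v^{1/q}}
\]
is a correlator of $\T.$ Put $w_u=\binom nu3^u/4^n,$ so that $\sum_uw_u=1$ and
$9^u\alpha_u=3^nw_u.$ Since $\rho^p=\sigma^q=9,$ we have
$\rho^u=(3^nw_u/\alpha_u)^{1/p}$ and $\sigma^v=(3^nw_v/\alpha_v)^{1/q}.$
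Substituting in~\eqref{eq:levels}, we find that the matrix~\eqref{eq:correlator}
equals
\[
  \sum_{u,v}\frac{w_u^{1/p}w_v^{1/q}}{n+1}\,D_{uv}.
\]
H\"older's inequality gives $\sum_uw_u^{1/p}\leq(n+1)^{1/q}$ and
$\sum_vw_v^{1/q}\leq(n+1)^{1/p}.$ The coefficients of the $D_{uv}$ are therefore
nonnegative with sum at most $1,$ and the combination is a correlator of $\T.$
\end{proof}

\begin{corollary}\label{cor:bias}
For every communication problem $F$ and every $n\geq1,$
\[
  \bias(F^{\oplus n})\geq\frac\eps{6(n+1)}\,g(\bias(F))^n.
\]
\end{corollary}

\begin{proof}
Let $C$ be the correlator of a protocol that computes $F$ with bias $t\geq0.$ As $g$
is odd and increasing, $F(x,y)g(C(x,y))=g(F(x,y)C(x,y))\geq g(t)\geq0$ on $\dom F.$
The correlator~\eqref{eq:correlator} thus computes $F^{\oplus n}$ with bias at least
$\eps\,g(t)^n/(6(n+1)).$ Let $t$ approach $\bias(F).$
\end{proof}

\subsection{Main results on the XOR lemma}\label{subsec:main-xor}

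We now return to an arbitrary theory and deduce the first three theorems of the
introduction.

\begin{again}{Theorem~\ref*{main:amplification}}
Let $\T$ be a theory that contains the $\delta$-box, where $1/\sqrt2<\delta<1.$ Let
$\kappa$ be given by~\eqref{eq:kappa} with $\tau=\log(2\delta^2).$ Then for every
communication problem $F$ and every $n\geq1,$ with $t=\bias(F),$
\[
  \bias(F^{\oplus n})\geq\frac\delta{6(n+1)}\bigl(t+\kappa t(1-t^2)\bigr)^n.
\]
\end{again}

\begin{proof}
By Fact~\ref{fact:codes}, the theory has a $(2,\delta)$-code. For $N=2$ and
$\eps=\delta,$ definition~\eqref{eq:parameters} gives
$\tau=1+2\log\delta=\log(2\delta^2).$ Apply Corollary~\ref{cor:bias}.
\end{proof}

\begin{again}{Theorem~\ref*{main:one-function}}
Let $\T$ be a theory that obeys the XOR lemma for at least one communication problem
$F$ with $\bias(F)<1.$ Then $\bias(\AND)\leq1/\sqrt2.$ More generally, the biases of
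every random access code in $\T$ satisfy $\sum_i\eps_i^2\leq1.$
\end{again}

\begin{proof}
Put $t=\bias(F).$ By Fact~\ref{fact:rounding}, we have $0<t<1.$ Suppose that some
code violates~\eqref{eq:quadratic}. Then Proposition~\ref{prop:uniform-code} provides
an $(N,\eps)$-code to which Corollary~\ref{cor:bias} applies, and
\[
  t^n=\bias(F^{\oplus n})\geq\frac\eps{6(n+1)}\,g(t)^n
\]
for all $n.$ This is impossible because $g(t)>t.$ Finally, if
$\bias(\AND)>1/\sqrt2,$ then Facts~\ref{fact:isotropic} and~\ref{fact:codes} give a
$(2,\delta)$-code with $2\delta^2>1,$ contrary to what we have just shown.
\end{proof}

\begin{again}{Theorem~\ref*{main:chsh}}
Let $\T$ be a theory that obeys the XOR lemma for $\AND.$ Then either
$\bias(\AND)=1/\sqrt2,$ or $\bias(F)=1$ for every communication problem $F.$ In the
latter case, communication complexity collapses in $\T.$
\end{again}

\begin{proof}
By the hypothesis and Facts~\ref{fact:margin} and~\ref{fact:rounding},
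\[
  \bias(\AND)^n=\bias(\IP_n)\geq\frac2\pi\,2^{-n/2}
\]
for all $n.$ Hence $\bias(\AND)\geq1/\sqrt2.$ If $\bias(\AND)<1,$ then
Theorem~\ref{main:one-function} with $F=\AND$ gives the reverse inequality. If
$\bias(\AND)=1,$ then Fact~\ref{fact:van-dam} gives $\bias(F)=1$ for every $F.$ In
that case Alice can send her sign to Bob, who learns $F(x,y)$ with arbitrarily small
error from this one bit.
\end{proof}

\section{Bounded adaptivity}\label{sec:rounds}

We turn to Theorem~\ref{main:rounds} and Corollary~\ref{main:ip}. Throughout,
$1/\sqrt2<\delta<1$ and $\theta=2\log(1/\delta),$ so that
\begin{equation}\label{eq:theta}
  \delta=2^{-\theta/2},\qquad\sqrt2\,\delta=2^{(1-\theta)/2}.
\end{equation}

\subsection{Rounds}

\begin{definition}
In a \emph{round of $\delta$-boxes}, the parties use a set of fresh $\delta$-boxes.
One designated party chooses all of his or her inputs to these boxes before seeing
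any of their outputs. The other party uses the boxes one at a time, choosing the next
box and its input in view of the outputs seen so far. A protocol with $r$ rounds
consists of $r$ successive rounds, followed by local computation of the outputs.
Communication, if allowed, takes place before, between, or after the rounds. The
number of boxes and the designated party in a round may depend on the shared
randomness and on the messages sent so far.
\end{definition}

We regard all randomness other than that of the boxes as shared. Fix this randomness,
and consider a round with $m$ boxes in which Bob is designated. Let $x$ and $y$ denote
everything that Alice and Bob, respectively, know when the round begins. We may assume
that both parties use all $m$ boxes. Bob's inputs form a string $t=t(y)\in\{0,1\}^m.$
Alice's strategy is a decision tree that depends on $x.$ Every string of outputs
$a\in\{-1,1\}^m$ determines a path in this tree, and hence a string of inputs
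$s=s(x,a)\in\{0,1\}^m.$ The outputs of the round have distribution
\begin{equation}\label{eq:round-law}
  \Prob[a,b\mid x,y]
  =4^{-m}\prod_{i=1}^m\bigl(1+\delta\,a_ib_i(-1)^{s_i(x,a)t_i(y)}\bigr).
\end{equation}
Inspecting the node at which two paths separate, we see that
\begin{equation}\label{eq:separate}
  a\ne a'\quad\Longrightarrow\quad
  s_i(x,a)=s_i(x,a')\text{ and }a_i\ne a'_i\text{ for some }i.
\end{equation}

\subsection{Removing one round}

The following lemma describes the effect of a round on the factorization norm. Its
proof treats the $\delta$-box as the quantum CHSH strategy with rescaled
correlations. Representations of no-signaling boxes by quantum measurements on an
operator that need not be positive are studied in general by Ac\'in et
al.~\cite{AAC10}.

\begin{lemma}\label{lem:one-round}
Let $M$ be a matrix with rows indexed by pairs $(x,a),$ columns indexed by pairs
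$(y,b),$ and $\gamma_2(M)\leq1.$ Let $\overline M(x,y)$ be the expectation of
$M((x,a),(y,b))$ under~\eqref{eq:round-law}. Then for every $\Lambda\geq1,$ there is
a decomposition $\overline M=M'+M''$ with
\[
  \gamma_2(M')\leq\Lambda^{1-\theta},\qquad\|M''\|_\infty\leq\Lambda^{-\theta}.
\]
The same holds for a round in which Alice is designated.
\end{lemma}

\begin{proof}
The last assertion follows from the first by transposition. Write
$M((x,a),(y,b))=\langle u_x(a),v_y(b)\rangle$ with vectors in $\mathbb R^d$ of norm
at most $1.$ Expanding the product in~\eqref{eq:round-law} gives
$\overline M=\sum_{S\subseteq[m]}\delta^{|S|}M_S,$ where
\[
  M_S(x,y)=4^{-m}\sum_{a,b}\langle u_x(a),v_y(b)\rangle\,
     a_Sb_S\prod_{i\in S}(-1)^{s_i(x,a)t_i(y)}.
\]
Put $k=2\log\Lambda,$ which need not be an integer. Let $M'$ be the sum of the terms
$\delta^{|S|}M_S$ with $|S|\leq k,$ and let $M''$ be the sum of the rest.

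We first bound $M''.$ Fix $x$ and $y,$ and put
$\tilde a_i=a_i(-1)^{s_i(x,a)t_i(y)}.$ By~\eqref{eq:separate}, the map
$a\mapsto\tilde a$ is a permutation of $\{-1,1\}^m.$ We may therefore define a
vector-valued function $f$ by $f(\tilde a)=u_x(a),$ and then
\[
  M_S(x,y)=\Bigl\langle2^{-m}\sum_{\tilde a}\tilde a_Sf(\tilde a),\
     2^{-m}\sum_bb_Sv_y(b)\Bigr\rangle.
\]
The two vectors on the right are Fourier coefficients of $f$ and $v_y.$ Parseval's
identity and the Cauchy--Schwarz inequality give $\sum_S|M_S(x,y)|\leq1.$ Hence
$\|M''\|_\infty\leq\delta^k=\Lambda^{-\theta}$ by~\eqref{eq:theta}.

We now bound $M'.$ Consider the matrices
\[
  P_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  Q_0=\frac{P_0+P_1}{\sqrt2},\qquad Q_1=\frac{P_0-P_1}{\sqrt2}.
\]
Each is symmetric, has trace zero, and squares to the identity. Furthermore,
$\frac12\tr(P_jQ_\ell)=(-1)^{j\ell}/\sqrt2$ for $j,\ell\in\{0,1\}.$ Equip the real
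matrices of order $2^m$ with the inner product $2^{-m}\tr(R^{\mathsf T}R'),$ and
define
\[
  U_x=\sum_a\Bigl(\bigotimes_{i=1}^m\frac{I+a_iP_{s_i(x,a)}}2\Bigr)\otimes u_x(a),
  \qquad
  V_y=\sum_b\Bigl(\bigotimes_{i=1}^m\frac{I+b_iQ_{t_i(y)}}2\Bigr)\otimes v_y(b)
\]
in the tensor product of this space with $\mathbb R^d.$ The matrices in parentheses
are projections of rank one, so each has squared norm $2^{-m}.$ Those in $U_x$ are
mutually orthogonal by~\eqref{eq:separate}, and those in $V_y$ are clearly mutually
orthogonal. Thus $\|U_x\|\leq1$ and $\|V_y\|\leq1.$

Split each of the $m$ matrix factors into the multiples of $I$ and the matrices of
trace zero. This decomposes the whole space into orthogonal subspaces, indexed by the
set $S$ of factors of trace zero. The component of $U_x$ in the subspace $S$ is
\[
  U_x^S=2^{-m}\sum_aa_S
    \Bigl(\bigotimes_{i\in S}P_{s_i(x,a)}\otimes\bigotimes_{i\notin S}I\Bigr)
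    \otimes u_x(a),
\]
and similarly for $V_y^S.$ Consequently,
$\langle U_x^S,V_y^S\rangle=2^{-|S|/2}M_S(x,y),$ and
\[
  M'(x,y)=\Bigl\langle\sum_{|S|\leq k}(\sqrt2\,\delta)^{|S|}U_x^S,\ V_y\Bigr\rangle.
\]
Since $\sqrt2\,\delta>1,$ the first vector has norm at most $(\sqrt2\,\delta)^k,$
which equals $\Lambda^{1-\theta}$ by~\eqref{eq:theta}.
\end{proof}

Iterating the lemma approximates any correlator with few rounds by a multiple of a
quantum correlator.

\begin{lemma}\label{lem:all-rounds}
Let $C$ be the correlator of a protocol with $r$ rounds of $\delta$-boxes and no
communication. Then for every $0<\eta\leq1,$ there is a decomposition $C=C'+C''$ with
\[
  \gamma_2(C')\leq\eta^{1-\theta^{-r}},\qquad\|C''\|_\infty\leq r\eta.
\]
\end{lemma}

\begin{proof}
Both bounds are preserved under averaging, so we may fix the shared randomness. We use
induction on $r.$ For $r=0,$ the entry $C(x,y)$ is the product of a sign determined by
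$x$ and a sign determined by $y.$ Hence $\gamma_2(C)\leq1,$ and we take $C''=0.$

Let $r\geq1.$ After the first round, the parties run a protocol with $r-1$ rounds on
the inputs $(x,a)$ and $(y,b).$ By the inductive hypothesis, its correlator is $M+R,$
where
\[
  \gamma_2(M)\leq\Gamma=\eta^{1-\theta^{-(r-1)}},\qquad\|R\|_\infty\leq(r-1)\eta.
\]
Averaging over the first round gives $C=\overline M+\overline R,$ with
$\|\overline R\|_\infty\leq(r-1)\eta.$ Apply Lemma~\ref{lem:one-round} to $M/\Gamma$
with $\Lambda=\eta^{-\theta^{-r}}.$ This writes $\overline M=M'+M'',$ where
\[
  \|M''\|_\infty\leq\Gamma\Lambda^{-\theta}=\eta,\qquad
  \gamma_2(M')\leq\Gamma\Lambda^{1-\theta}=\eta\Lambda=\eta^{1-\theta^{-r}}.
\]
Take $C'=M'$ and $C''=M''+\overline R.$
\end{proof}

\subsection{Main results on bounded adaptivity}

\begin{again}{Theorem~\ref*{main:rounds}}
For every communication problem $F,$ every protocol with $r$ rounds of $\delta$-boxes
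and no communication computes $F$ with bias at most $(r+1)\margin(F)^{\theta^r}.$
Moreover, every protocol that computes $F$ with error $1/3$ using $r$ rounds of
$\delta$-boxes and $c$ bits of communication satisfies
\[
  c\geq\theta^r\log\frac1{\margin(F)}-\log(3r+3).
\]
\end{again}

\begin{proof}
Apply Lemma~\ref{lem:all-rounds} with $\eta=\margin(F)^{\theta^r}.$
By~\eqref{eq:margin}, the bias is at most
\[
  \gamma_2(C')\margin(F)+\|C''\|_\infty
  \leq\eta^{1-\theta^{-r}}\margin(F)+r\eta=(r+1)\eta.
\]

For the second claim, we use the standard device of guessing the transcript. Assume
that exactly $c$ bits are always sent and that, say, Bob produces the answer. The
parties share a uniformly random string $w\in\{0,1\}^c$ and run the protocol without
communicating, each acting as though the transcript were $w.$ A party who would have
sent a bit inconsistent with $w$ outputs an independent random sign. Otherwise, Alice
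outputs $1$ and Bob outputs his answer. For each $w,$ the sequences of box outputs on
which neither party objects are exactly those that produce the transcript $w$ in the
original protocol. By~\eqref{eq:round-law}, they have the same probabilities in the
two protocols. The new correlator is therefore $2^{-c}$ times the expected answer, and
its bias is at least $2^{-c}/3.$ Comparing with the first claim completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:ip}]
Recall that $\margin(\IP_n)=2^{-n/2}.$ Using one box per coordinate gives bias
$\delta^n.$ The bound~\eqref{eq:rounds-bias} with $r=1$ is
$2\cdot2^{-\theta n/2}=2\delta^n.$ This proves~(1).

For~(2), apply Theorem~\ref{thm:correlator} to the $(2,\delta)$-code and the
correlator $C(x,y)=\delta(-1)^{xy}.$ The resulting protocol has the stated bias, and
it remains to count its rounds. It is a mixture of protocols from
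Lemma~\ref{lem:abstain}. In each of them, the $KL$ runs use only boxes whose inputs
are $x_i$ and $y_i,$ and these boxes form the first round. The random access code
forms the second round, because the party with the index is nonadaptive by
Fact~\ref{fact:codes}.

For~(3), inequality~\eqref{eq:rounds-cc} with $c=O(1)$ gives
$\theta^rn=O(\log(r+2)),$ whence $r=\Omega(\log n).$ The upper bound is a direct use
of the amplifier of Brassard et al.~\cite{BBL06}. Their protocol computes
$\MAJ(a_1b_1,a_2b_2,a_3b_3)$ with bias exactly $\delta^2$ on all $a,b\in\{-1,1\}^3,$
in one round in which neither party is adaptive. It thus applies to the bias the
increasing function $h(t)=\delta^2(3t-t^3)/2.$ For $\delta^2>2/3,$ fix
$t_0\in(0,\delta]$ with $h(t_0)>t_0.$ Since $h(t)/t$ is decreasing, a constant number
$j$ of applications of $h$ takes any bias of at least $t_0^2$ to a bias of at least
$t_0.$ Given a protocol for $\IP_n$ with bias at least $t_0,$ run it in parallel on
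the two halves of an input to $\IP_{2n},$ multiply the outputs, and amplify $j$ times.
This computes $\IP_{2n}$ with bias at least $t_0$ and $j$ additional rounds. Hence
$1+j\lceil\log n\rceil$ rounds suffice for $\IP_n.$ Finally, the parties run a
constant number of copies in parallel, Alice sends her signs, and Bob takes a majority
vote.
\end{proof}

\end{document}
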